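\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KP}{{\sf KP}\omega}
\newcommand{\RFN}{{\rm RFN}}
\newcommand{\Coll}{\Pi_{n}\mbox{{\rm -Collection}}}
\newcommand{\dg}{{\rm dg}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\prm}{{\rm par}}
\newcommand{\Def}{{\rm Def}}
\newcommand{\Tm}{{\rm Tm}}
\newcommand{\Ax}{{\sf Ax}}
\newcommand{\True}{{\sf True}}
\newcommand{\Fnd}{{\sf Fnd}}
\newcommand{\Hyp}{{\sf Hyp}}
\newcommand{\Cut}{{\sf Cut}}
\newcommand{\Rep}{{\sf Rep}}
\newcommand{\Taut}{{\sf Taut}}
\newcommand{\sR}{{\sf R}}
\newcommand{\sE}{{\sf E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
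\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}

\title{Cut-elimination for Collection and Foundation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $m\geq 1$ and every recursively enumerable extension $T$ of $\KP$, we show that the $\Sigma_m$-soundness of $T$ is equivalent over $\KP$ to a largeness principle indexed by $\varepsilon_{\Omega+1}$. When $T$ is given by $V=L$, $\Pi_n$-Collection and finitely many $\Pi_{n+2}$-sentences, and $m\leq n+2$, the principle can be taken to assert the existence of iterated limits of stable ordinals. The bound $n+2$ is optimal for principles of this form.
\end{abstract}

\section{Introduction}\label{sect:intro}

An ordinal analysis relates the soundness of a theory to the wellfoundedness of a notation system. T. Arai \cite{Arai18} obtained an analogous result for a set theory with an uncountable regular ordinal. There the role of wellfoundedness is played by the existence of actual ordinals.

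Let $\KP$ be Kripke--Platek set theory with Infinity and the full Foundation schema. Our language has $\in$, $=$ and one individual constant $c$, about which $\KP$ says nothing. For a theory $T$, the schema $\RFN_{\Sigma_m}(T)$ of \emph{$\Sigma_m$-soundness} consists of the sentences
\[
\forall j<\omega\,[{\rm Pr}_T(\lceil\sigma(\dot{j})\rceil)\to\sigma(j)]\qquad(\sigma(u)\in\Sigma_m).
\]
Let $T_1$ be $\KP+(V=L)+(\Pi_1\mbox{-Collection})+$`$c$ is an uncountable regular ordinal'. In \cite{Arai18}, where $c$ is written $\omega_1$, a computable set of terms $T(\varepsilon_{\rho_0+1})=\bigcup_kT(\omega_k(\rho_0+1))$ is defined. A formula $A(a)$ says that the term $a$ has a value, that the collapses of this value below $\rho_0$ and $\omega_1$ exist, and that an associated Mostowski collapse is below $\omega_1$.

\begin{theorem}[{\cite[Theorem 1.4]{Arai18}}]\label{th:arai}
Over $\KP+(V=L)+(\omega<c)$, the schema $\RFN_{\Sigma_2}(T_1)$ is equivalent to $\forall a\in T(\varepsilon_{\rho_0+1})A(a)$. For $\sigma\in\Sigma_2$, the sentence $\forall j<\omega\,\sigma(j)$ is a theorem of $T_1$ exactly when, for some $k$, it follows over the same base from $\forall a\in T(\omega_k(\rho_0+1))A(a)$.
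\end{theorem}

This concerns one theory and one level of soundness, and $V=L$ is assumed both in the theory and in the base. We remove these restrictions. It is convenient to name the form of the conclusion.

\begin{definition}\label{df:calib}{\rm
A formula $\lambda(k)$ \emph{calibrates $T$ at level $m$} if the following hold.
\begin{enumerate}
\item $\RFN_{\Sigma_m}(T)$ is equivalent to $\forall k<\omega\,\lambda(k)$ over $\KP$.
\item For each $\sigma\in\Sigma_m$, $T\vdash\forall j<\omega\,\sigma(j)$ iff $\KP\vdash\lambda(k)\to\forall j<\omega\,\sigma(j)$ for some $k<\omega$.
\end{enumerate}}
\end{definition}

Let $\Omega$ stand for the order type of the class of ordinals. We write the terms $\alpha<\varepsilon_{\Omega+1}$ in Cantor normal form to base $\Omega$, and $K(\alpha)$ is the finite set of ordinals occurring in $\alpha$ as coefficients. Put $\Omega_0=1$ and $\Omega_{k+1}=\Omega^{\Omega_k}$. For $n\geq 0$ and a finite set $\Theta$ of $\Pi_{n+2}$-sentences let
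\[
T(n,\Theta):=\KP+(\Coll)+\Theta .
\]
The symbol $\prec_i$ denotes $\Sigma_i$-elementarity.

\begin{definition}\label{df:high}{\rm
Fix $n$. A limit ordinal $\gamma>\omega$ is \emph{$(\alpha,\Theta)$-high} if $c\in L_\gamma\models\Theta$ and, for every $\beta<\alpha$ with $K(\beta)\subseteq\gamma$, the $(\beta,\Theta)$-high ordinals $\delta<\gamma$ with $L_\delta\prec_nL_\gamma$ are cofinal in $\gamma$.}
\end{definition}

\begin{theorem}\label{th:high}
Let $T=T(n,\Theta)$, where $V=L$ belongs to $\Theta$.
\begin{enumerate}
\item For $1\leq m\leq n+1$, $T$ is calibrated at level $m$ by the formula
`there is an $(\Omega_k,\Theta)$-high $\gamma$ with $L_\gamma\prec_{m-1}V$'.
\item $T$ is calibrated at level $n+2$ by the formula
`for every true $\Pi_{n+2}$-sentence $\theta$ with parameters in $\omega$ there is an $(\Omega_k,\Theta\cup\{\theta\})$-high ordinal'.
\end{enumerate}
\end{theorem}

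The situation of Theorem \ref{th:arai} is the case $n=1$, $m=2$. Thus $\RFN_{\Sigma_2}(T_1)$ says that there is a stable $\Omega_k$-high ordinal for each $k$. No collapsing below $\omega_1$ is needed, and the base does not contain $V=L$. If $T$ has a transitive model, neither range of $m$ in Theorem \ref{th:high} can be extended, even with another $\Sigma_1$-property in place of highness (Proposition \ref{prp:optimal}).

Without $V=L$ there may be no hierarchy in which to look for stable levels. Even ${\sf ZFC}$ without Power Set does not prove reflection to transitive sets \cite{FGK}. We then use \emph{ladders} (Definition \ref{df:ladder}), which are families of pairs of transitive sets, ranked by terms below $\varepsilon_{\Omega+1}$. Their existence requires neither Choice nor Power Set.

\begin{theorem}\label{th:ladder}
Let $T=T(n,\Theta)$ for any finite set $\Theta$ of $\Pi_{n+2}$-sentences.
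\begin{enumerate}
\item For $1\leq m\leq n+1$, $T$ is calibrated at level $m$ by the formula
`there is an $(m-1)$-correct $(n,\Theta)$-ladder of height $\Omega_k$'.
\item $T$ is calibrated at level $n+2$ by the formula
`for every true $\Pi_{n+2}$-sentence $\theta$ with parameters in $\omega$ there is an $(n,\Theta\cup\{\theta\})$-ladder of height $\Omega_k$'.
\end{enumerate}
\end{theorem}

The remaining levels, and axioms of arbitrary complexity, are covered by \emph{runs} (Definition \ref{df:run}). A run is a finite sequence of finite sets in which witnesses are supplied step by step. It is \emph{large} if it outlasts every descent from $\Omega_k$ through short terms built from the ranks of its members.

\begin{theorem}\label{th:run}
Let $T$ be any recursively enumerable extension of $\KP$, and let $m\geq1$. Then $T$ is calibrated at level $m$ by the formula
`for every $j<\omega$ there is a large $(T,m,k,j)$-run'.
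\end{theorem}

In this generality the objects asserted to exist are finite sequences, and the principle mentions the axioms of $T$ other than Foundation. When these axioms are $\Pi_{m-1}$, they can be separated from the largeness principle (Corollary \ref{cor:pure}). This applies to $T_1$ for $m\geq5$.

The difficulty pointed out in \cite{Arai18} is that transfinite induction along the whole of $\varepsilon_{\Omega+1}$ is not available. It is met there by Gentzen--Takeuti reductions on figures containing collapsing rules. We use one reduction step for all three theorems. It contains no collapsing rule, and it is a $\Sigma_1$-operation whatever the theory is. Induction is applied only to the terms in a given ladder or run, and these form a set.

The figures and the reduction step are an adaptation of W. Buchholz's finite notations for infinitary derivations \cite{Buchholz91,Buchholz97,Buchholz01}. Definition \ref{df:high} is modelled on the iterated recursively Mahlo operations of \cite{AraiCons}, where conservation theorems for first-order reflection are proved. Our treatment of Foundation is the usual one, also found there. The case distinction for Collection in Lemma \ref{lem:laddersound} is familiar from the construction of semiregular cuts \cite{KP77}. Runs combine Kripke's fulfilment \cite{Quinsey} with largeness in the sense of Ketonen and Solovay \cite{KS} and with descent recursion \cite{FS}.

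Among related results, bounds on provably definable ordinals and set functions are given in \cite{AraiZF,CR,AFJ}, and \cite{Freund} relates set-theoretic reflection to induction over wellfounded classes. A computable notation system for $\Pi_N$-Collection is given in \cite{AraiPiN}. Like Theorem \ref{th:arai}, our theorems do not yield computable notation systems.

The paper is arranged as follows. Section \ref{sect:ordinals} introduces the principles and proves their instances in the corresponding theories. Section \ref{sect:figures} defines finite proof figures and their ordinals. Section \ref{sect:reductions} gives the reductions and proves Theorems \ref{th:high}, \ref{th:ladder} and \ref{th:run}. Optimality is shown in section \ref{sect:optimal}.

\section{Ordinals for Collection and Foundation}\label{sect:ordinals}

\subsection{Formulas and ordinal terms}

Formulas are built from literals by $\land,\lor,\forall,\exists$, and $\lnot A$ is defined by de Morgan's laws. Bounded quantifiers abbreviate $\forall v(v\notin t\lor A)$ and $\exists v(v\in t\land A)$. Any set may occur as a parameter, and $c$ is identified with the set it denotes. The degree $\dg(A)$ is the height of the formation tree of $A$, literals having degree $0$.

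Put $\Sigma_0=\Pi_0=\Delta_0$. The class $\Sigma_{i+1}$ consists of the formulas $A$ and $\exists vA$ with $A\in\Pi_i$, and $\Pi_{i+1}$ is dual. An \emph{$n$-sentence} is a sentence in $\Sigma_n\cup\Pi_n$. Members of $\Theta$ are always written as $\forall u\exists v\,\theta(u,v)$ with $\theta\in\Pi_n$, and they may have natural numbers as parameters.

Each sentence $A$ has \emph{components} $A_\iota$ for $\iota\in I(A)$. A literal has none. For $A_0\land A_1$ and $A_0\lor A_1$ we put $I(A)=\{0,1\}$. For $\forall vB(v)$ and $\exists vB(v)$ we put $I(A)=V$ and $A_\iota=B(\iota)$. True literals, conjunctions and universal sentences are \emph{conjunctive}. The other sentences are \emph{disjunctive}. Negation exchanges the two kinds, and $(\lnot A)_\iota=\lnot A_\iota$. Components of $n$-sentences are $n$-sentences.

We use the following standard facts, cf.\,\cite{Barwise,McKenzie}. In $\KP$, truth is $\Delta_1$ for $\Delta_0$-sentences, and it is $\Sigma_i$ [$\Pi_i$] for $\Sigma_i$-sentences [$\Pi_i$-sentences] when $i\geq1$. For each $q$ there is a truth definition for sentences of degree at most $q$. All of these satisfy Tarski's conditions. The theory $\KP+(\Coll)$ proves $\Sigma_{n+1}$-Collection, $\Delta_{n+1}$-Separation and $\Sigma_{n+1}$-recursion, and in it $\Sigma_{n+1}$ and $\Pi_{n+1}$ are closed under bounded quantifiers.

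An \emph{ordinal term} is a formal sum $\alpha=\Omega^{\alpha_1}\xi_1+\cdots+\Omega^{\alpha_r}\xi_r$, where $r\geq0$, $\alpha_1>\cdots>\alpha_r$ are terms and the $\xi_i$ are nonzero ordinals. Terms are ordered lexicographically, and $K(\alpha)=\{\xi_1,\ldots,\xi_r\}\cup\bigcup_iK(\alpha_i)$. An ordinal $\xi>0$ is identified with $\Omega^0\xi$. The sum $\alpha\#\beta$ is obtained by taking natural sums of the coefficients of equal exponents. Both $\#$ and $\alpha\mapsto\Omega^\alpha$ are strictly monotone, and
\begin{equation}\label{eq:principal}
\beta,\beta'<\alpha\ \Rightarrow\ \Omega^\beta\#\Omega^{\beta'}<\Omega^\alpha .
\end{equation}
These notions are $\Delta_1$ in $\KP$, and the terms with coefficients below a given ordinal form a set.

\begin{proposition}\label{prp:TI}
\begin{enumerate}
\item $\KP$ proves induction, for any formula, along any set of terms.
\item For each $k$ and each formula, $\KP$ proves induction along the terms $\leq\Omega_k$. The proof is found primitive recursively.
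\end{enumerate}
\end{proposition}
\bprf
1. Substitute for $\Omega$ an infinite ordinal above all the coefficients. This embeds the set into the ordinals.

2. This is Gentzen's argument. Let $A$ be progressive, and let $A^*(\beta)$ say that, for all $\alpha$, if $A$ holds below $\alpha$ then it holds below $\alpha+\Omega^\beta$. If $A^*(\beta')$ holds, then Foundation on $\xi$ lets us pass from $\alpha$ to $\alpha+\Omega^{\beta'}\xi$. Induction on the number of summands now shows that $A^*$ is progressive. Hence induction up to $\Omega_k$ for $A^*$ gives induction up to $\Omega_{k+1}$ for $A$.
\eprf

\subsection{Ladders}

For a transitive set $x$, let $\Def(x)$ be the set of subsets of $x$ definable with parameters over $(x,\in)$. Note that $x\cup\{x\}\subseteq\Def(x)$. The rank of $x$ is $\rk(x)$.

\begin{definition}\label{df:ladder}{\rm
An \emph{$(n,\Theta)$-ladder} is a triple $(M,W,Q)$ of sets as follows.
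\begin{description}
\item[(l1)] $M$ is transitive, and $W$ is a set of $n$-sentences with parameters in $M$. For every such sentence $A$, the set $W$ contains $A$ or $\lnot A$. Every $\Delta_0$-sentence in $W$ is true. If $A\in W$ is conjunctive, then $A_\iota\in W$ for all $\iota\in I(A)\cap M$.
\item[(l2)] $Q$ is a set of triples $(x,\alpha,y)$, where $\alpha$ is a term and $x,y$ are transitive sets with $\omega,c\in x$ and $\Def(x)\subseteq y\subseteq M$. For each such triple:
\begin{enumerate}
\item[(a)] if $A\in W$ is disjunctive and has parameters in $x$, then $A_\iota\in W$ for some $\iota\in I(A)\cap y$;
\item[(b)] if $\forall u\exists v\,\theta(u,v)$ is in $\Theta$ and $a\in x$, then $\theta(a,b)\in W$ for some $b\in y$.
\end{enumerate}
\item[(l3)] If $(x,\alpha,y)\in Q$, $\beta<\alpha$ and $K(\beta)\subseteq\rk(x)+1$, then there are triples $(x,\beta,z),(z',\beta,w)\in Q$ with $z\in z'$ and $w\subseteq y$.
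\end{description}
The ladder has \emph{height $\alpha$} if $Q$ contains a triple $(x,\alpha,y)$. It is \emph{$i$-correct} if every $\Pi_i$-sentence in $W$ is true.}
\end{definition}

Being a ladder is $\Delta_1$, and every ladder is $0$-correct. Therefore the existence of an $(m-1)$-correct ladder of height $\Omega_k$ is $\Sigma_m$ in $\KP$.

\begin{lemma}\label{lem:ladderex}
For each $n$ and $k$, the theory $\KP+(\Coll)$ proves that if all members of $\Theta$ are true, then there is an $n$-correct $(n,\Theta)$-ladder of height $\Omega_k$.
\end{lemma}
\bprf
Call a set $Q$ \emph{good} if it satisfies {\bf (l2)} and {\bf (l3)} with $M=V$ and with $W$ the class of true $n$-sentences. This property is $\Delta_{n+1}$, and a union of good sets is good. By induction on $\alpha\leq\Omega_k$ we show that, for each transitive $x$ with $\omega,c\in x$, some good set contains a triple $(x,\alpha,y)$.

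Let $\beta<\alpha$ and $K(\beta)\subseteq\rk(x)+1$. The induction hypothesis gives a good set containing some $(x,\beta,z)$. Applied to $z'=z\cup\{z\}$, it gives a good set containing some $(z',\beta,w)$. The terms $\beta$ in question form a set. By $\Sigma_{n+1}$-Collection and $\Delta_{n+1}$-Separation, one good set $Q'$ contains such a pair of triples for every $\beta$.

By Collection again there is a transitive $y$ which includes $\Def(x)$ and all third entries of triples in $Q'$, and which contains the witnesses required for $x$ in {\bf (l2)}(a) and (b). Then $Q=Q'\cup\{(x,\alpha,y)\}$ is good. This completes the induction.

For $\alpha=\Omega_k$ take this $Q$, put $M=y$, and let $W$ be the set of true $n$-sentences with parameters in $M$.
\eprf

\subsection{High ordinals}

Definition \ref{df:high} is a recursion on $\gamma$, so highness is $\Delta_1$ in $\KP$. An $(\alpha,\Theta)$-high ordinal is $(\beta,\Theta)$-high for every $\beta<\alpha$. For $i\geq1$ the relation $L_\gamma\prec_iV$ is $\Pi_i$, since it holds iff every $\Pi_i$-sentence true in $L_\gamma$ is true.

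\begin{lemma}\label{lem:highex}
For each $n$ and $k$, the theory $\KP+(\Coll)+(V=L)$ proves that if all members of $\Theta$ are true, then there is an $(\Omega_k,\Theta)$-high $\gamma$ with $L_\gamma\prec_nV$.
\end{lemma}
\bprf
Let $C_\alpha$ be the class of $(\alpha,\Theta)$-high $\gamma$ with $L_\gamma\prec_nV$. It is $\Delta_{n+1}$ uniformly in $\alpha$. We show by induction on $\alpha\leq\Omega_k$ that $C_\alpha$ is unbounded.

Take any $\xi_0>\omega$ with $c\in L_{\xi_0}$. Let $\xi_{i+1}$ be the least $\xi>\xi_i$ with the following properties.
\begin{enumerate}
\item $L_\xi$ contains a witness for each true existential $\Sigma_n$-sentence with parameters in $L_{\xi_i}$.
\item $L_\xi$ contains a witness for $\exists v\,\theta(a,v)$ whenever $a\in L_{\xi_i}$ and $\forall u\exists v\,\theta$ is in $\Theta$.
\item For each $\beta<\alpha$ with $K(\beta)\subseteq\xi_i$, some member of $C_\beta$ lies strictly between $\xi_i$ and $\xi$.
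\end{enumerate}
Such a $\xi$ exists by the induction hypothesis and $\Sigma_{n+1}$-Collection. The conditions are $\Delta_{n+1}$, so $\gamma=\sup_i\xi_i$ exists. By the Tarski--Vaught test $L_\gamma\prec_nV$, and then $L_\gamma\models\Theta$ by the second property. Each $\delta\in C_\beta\cap\gamma$ satisfies $L_\delta\prec_nL_\gamma$. So the third property gives $\gamma\in C_\alpha$.
\eprf

\begin{lemma}\label{lem:highladder}
$\KP$ proves that if $\gamma$ is $(\Omega_k,\Theta)$-high, then there is an $(n,\Theta)$-ladder of height $\Omega_k$ in which $W$ is the set of $n$-sentences true in $L_\gamma$. It is $i$-correct if $L_\gamma\prec_iV$.
\end{lemma}
\bprf
Put $M=L_\gamma$. Let $Q$ consist of the triples $(x,\alpha,L_\delta)$ such that $K(\alpha)\subseteq\gamma$, $\delta\leq\gamma$ is $(\alpha,\Theta)$-high, $L_\delta\prec_nL_\gamma$, and $x\in L_\delta$ is transitive with $\omega,c\in x$.

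Condition {\bf (l1)} is clear. Condition {\bf (l2)} holds because $\delta$ is a limit, $L_\delta\prec_nL_\gamma$ and $L_\delta\models\Theta$. For {\bf (l3)} let $\beta<\alpha$ and $K(\beta)\subseteq\rk(x)+1\subseteq\delta$. Choose a $(\beta,\Theta)$-high $\eta<\delta$ with $x\in L_\eta\prec_nL_\delta$. Then $(x,\beta,L_\eta)$ and $(L_{\eta+1},\beta,L_\delta)$ are in $Q$.
\eprf

\subsection{Runs}

Let $T\supseteq\KP$ be recursively enumerable. Fix a primitive recursive list $\varphi_0,\varphi_1,\ldots$ of its axioms other than Foundation, including the equality axioms. Proofs in $T$ cite these axioms by their indices.

For a finite set $X$, let $\Tm(X,N)$ be the finite set of terms given by expressions in $1$, $\Omega$ and $\rk(a)+1$ $(a\in X)$ with at most $N$ occurrences of the operations $\#$ and $\alpha\mapsto\Omega^\alpha$. Put $2_0(k)=k$ and $2_{i+1}(k)=2^{2_i(k)}$.

\begin{definition}\label{df:run}{\rm
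A \emph{$(T,m,k,j)$-run} is a sequence $(X_i,S_i)_{i\leq l}$, $l<\omega$, increasing under inclusion in both coordinates. Each $X_i$ is a finite set, each $S_i$ is a finite set of sentences with parameters in $X_i$, and the following hold.
\begin{description}
\item[(r1)] $0,1,c,j\in X_0$ and $\varphi_0,\ldots,\varphi_k\in S_0$.
\item[(r2)] Let $i<l$ and $A\in S_i$. If $A$ is conjunctive, then $A_\iota\in S_{i+1}$ for all $\iota\in I(A)\cap X_i$. If $A$ is disjunctive, then $A_\iota\in S_{i+1}$ for some $\iota\in I(A)\cap X_{i+1}$.
\item[(r3)] If a sentence $A$ results from a $\Pi_{m-1}$-formula of G\"odel number $\leq k$ by substituting elements of $X_i$, then $S_i$ contains $A$ or $\lnot A$. Every $\Pi_{m-1}$-sentence in $S_l$ is true.
\end{description}
A \emph{descent} along the run is a sequence $\Omega_k>\alpha_0>\cdots>\alpha_l$ with $\alpha_i\in\Tm(X_i,2_i(k))$ for all $i\leq l$. The run is \emph{large} if there is no descent along it.}
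\end{definition}

The existence of a large $(T,m,k,j)$-run is a $\Sigma_m$-formula of $k$ and $j$ in $\KP$. The least possible $l$ is an analogue of the value of a Hardy function.

\begin{lemma}\label{lem:runex}
For each $k$, $T$ proves that for every $j<\omega$ there is a large $(T,m,k,j)$-run.
\end{lemma}
\bprf
Let $q$ bound the degrees of $\varphi_0,\ldots,\varphi_k$ and of the formulas of G\"odel number $\leq k$. Call a run \emph{good} if all its sentences have degree $\leq q$ and are true. There is a good run with $l=0$. Every good run has a good extension by one step: choose true components for the finitely many disjunctive sentences, then add the true sentences required by {\bf (r2)} and {\bf (r3)}.

Suppose that no good run is large. To each good run assign the greatest last term of its finitely many descents. By Proposition \ref{prp:TI}.2 there is a good run for which this term is least. A descent along a one-step extension restricts to a descent along the given run. So the term assigned to the extension is smaller, a contradiction.
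\eprf

The proofs given by Lemmas \ref{lem:ladderex}, \ref{lem:highex} and \ref{lem:runex} depend primitive recursively on $k$, and this is verifiable in $\KP$.

\section{Finite proof figures}\label{sect:figures}

In this section and in subsections \ref{subsec:step}--\ref{subsec:run} we argue in $\KP$. Equality axioms are treated as nonlogical axioms. Free and bound variables are kept apart, and $t$ denotes a free variable or a parameter. For a formula $F(x)$ put
\[
B_F(t):\equiv\forall y(y\notin t\lor F(y)),\qquad
G_F:\equiv\exists x(B_F(x)\land\lnot F(x)).
\]
The Foundation axioms are the universal closures of the formulas $G_F\lor\forall xF(x)$.

Each \emph{inference symbol} has a set of main formulas, a number of premises, and at most one minor formula for each premise.
\[
\begin{array}{l|l|c|l}
\mbox{symbol}&\mbox{main}&\mbox{premises}&\mbox{minor}\\ \hline
\Ax_L\ (L\mbox{ a literal})&L,\lnot L&0&\\
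\True_L\ (L\mbox{ a true closed literal})&L&0&\\
\Fnd_{F,t}&G_F,B_F(t)&0&\\
\land_A\ (A\equiv A_0\land A_1)&A&2&A_0;\ A_1\\
\lor^i_A\ (A\equiv A_0\lor A_1)&A&1&A_i\\
\forall^v_A\ (A\equiv\forall xB(x))&A&1&B(v)\\
\exists^t_A\ (A\equiv\exists xB(x))&A&1&B(t)\\
\Hyp_A&&1&\lnot A\\
\sR_C&&2&C;\ \lnot C\\
\sE&&1&
\end{array}
\]

\begin{definition}{\rm
A \emph{figure} is an expression $d=Jd_0\cdots d_{r-1}$, where $J$ is a symbol with $r$ premises and the $d_i$ are figures. For a finite set $\Gamma$ of formulas, $d\vdash\Gamma$ means that the main formulas of $J$ are in $\Gamma$, that each $d_i$ derives $\Gamma$ together with its minor formula, and that $v$ does not occur in $\Gamma$ if $J=\forall^v_A$.

The symbol $\forall^v_A$ binds $v$ in its premise. A figure is \emph{closed} if all its variables are bound, and $d(v/a)$ is the result of substituting the parameter $a$ for the unbound occurrences of $v$. The number of symbols in $d$ is $\lh(d)$. The set $\prm(d)$ consists of $0$, $1$ and the parameters in $d$.

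For a set $\cA$ of formulas, $d$ is an \emph{$\cA$-figure} if, in every symbol $\Hyp_A$ of $d$, $A$ is a substitution instance of a member of $\cA$.}
\end{definition}

By induction on $d$, if $d\vdash\Gamma$, then $d(v/a)\vdash\Gamma(v/a)$, and $d\vdash\Gamma,A$ for any sentence $A$.

\subsection{Ordinal assignment}

\begin{definition}{\rm
The term $o(d)$ and the number $\deg(d)$ are defined as follows.
\begin{enumerate}
\item $o(\Fnd_{F,a})=\Omega^{\rk(a)+1}$ for a parameter $a$, and $o(\Fnd_{F,v})=\Omega^\Omega$ for a variable $v$. The degree is $0$.
\item $o(\sR_Cd_0d_1)=o(d_0)\#o(d_1)$, and the degree is $\max\{\dg(C),\deg(d_0),\deg(d_1)\}$.
\item $o(\sE d_0)=\Omega^{o(d_0)}$, and the degree is $\max\{\deg(d_0)-1,0\}$.
\item For the other symbols, $o(Jd_0\cdots d_{r-1})=o(d_0)\#\cdots\#o(d_{r-1})\#1$. The degree is the maximum of the $\deg(d_i)$, and it is $0$ if $r=0$.
\end{enumerate}}
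\end{definition}

\begin{lemma}\label{lem:oa}
\begin{enumerate}
\item $o(d(v/a))\leq o(d)$, and substitution does not change $\deg$ or $\lh$.
\item $K(o(d))\subseteq\omega\cup\{\rk(a)+1:a\in\prm(d)\}$.
\item $o(d)\in\Tm(\prm(d),2\lh(d))$.
\end{enumerate}
\end{lemma}
\bprf
By induction on $d$. For the second assertion note that the outermost coefficients of $o(d)$ are always finite. For the third, each symbol contributes at most two operations.
\eprf

\subsection{Initial proofs}

Let $\Taut_F\vdash F,\lnot F$ be the usual figure built from $\Ax,\land,\lor,\forall,\exists$, with fresh eigenvariables. It has degree $0$ and a finite ordinal, and $\lh(\Taut_F)\leq2^{\dg(F)+2}-3$. Put
\[
e_{F,t}:=\exists^t_{G_F}\bigl(\land_{B_F(t)\land\lnot F(t)}\ \Fnd_{F,t}\ \Taut_{F(t)}\bigr).
\]
Then $e_{F,t}\vdash G_F,F(t)$.

\begin{lemma}\label{lem:embed}
Let $p$ be a proof of a sentence $\sigma$ from Foundation and the universal closures of formulas in $\cA$. Parameters may occur in $p$. Then there are a closed $\cA$-figure $d\vdash\sigma$ and a number $r(p)$ such that $\deg(d)=0$ and $o(d)<\Omega_{r(p)}$. Every member of $\prm(d)\setminus\{0,1\}$ occurs in $p$. The numbers $r(p)$, $\lh(d)$ and the degrees of the formulas in $d$ are computed primitive recursively from $p$, independently of the values of its parameters.
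\end{lemma}
\bprf
Write $p$ in one-sided sequent calculus with distinct eigenvariables, and replace each cut by $\sR_C$. Derive a Foundation axiom from $e_{F,v}$ by $\forall$ and $\lor$. Derive the closure of $A\in\cA$ from $\Hyp_A\Taut_A$ by $\forall$. Substitute $0$ for any variable left unbound. The result is a closed figure $d'\vdash\sigma$ without $\sE$. Its ordinal is a finite natural sum of terms $\leq\Omega^\Omega$, so it is below $\Omega_3$. Let $d$ be $d'$ preceded by $\deg(d')$ symbols $\sE$, and put $r(p)=\deg(d')+3$.
\eprf

\section{Reductions on finite proof figures}\label{sect:reductions}

\subsection{The reduction step}\label{subsec:step}

To a closed figure $d$ we assign a \emph{type} $\tp(d)$ and \emph{successors} $d[\iota]$. The possible types are the following.
\[
\begin{array}{l|l|l|l}
\mbox{type}&\mbox{main}&\mbox{indices}&\mbox{minor}\\ \hline
\bigwedge_A\ (A\mbox{ conjunctive})&A&\iota\in I(A)&A_\iota\\
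\bigvee^\iota_A\ (A\mbox{ disjunctive},\ \iota\in I(A))&A&0&A_\iota\\
\Cut_C&&0;\ 1&C;\ \lnot C\\
\Hyp_A&&0&\lnot A\\
\Rep&&0&
\end{array}
\]
The definition is by recursion on $d$.

\medskip\noindent
{\bf Case 1}. $d$ is $\Ax_L$ or $\True_L$. The type is $\bigwedge_{L'}$, where $L'$ is the true main formula. There are no successors.

\medskip\noindent
{\bf Case 2}. $d$ begins with a logical symbol or with $\Hyp$. For $\land_Ad_0d_1$ the type is $\bigwedge_A$ and $d[i]=d_i$. For $\forall^v_Ad_0$ the type is $\bigwedge_A$ and $d[a]=d_0(v/a)$. For $\lor^\iota_Ad_0$ and $\exists^\iota_Ad_0$ the type is $\bigvee^\iota_A$ and $d[0]=d_0$. For $\Hyp_Ad_0$ the type is $\Hyp_A$ and $d[0]=d_0$.

\medskip\noindent
{\bf Case 3}. $d=\Fnd_{F,a}$. The type is $\bigwedge_{B_F(a)}$. With $D\equiv(b\notin a\lor F(b))$, put $d[b]=\lor^0_D\True_{b\notin a}$ if $b\notin a$, and $d[b]=\lor^1_De_{F,b}$ if $b\in a$.

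\medskip\noindent
{\bf Case 4}. $d=\sR_Cd_0d_1$.

\noindent
{\bf Case 4.1}. $C$ is not the main formula of $\tp(d_0)$. Put $\tp(d)=\tp(d_0)$ and $d[\iota]=\sR_C\,d_0[\iota]\,d_1$.

\noindent
{\bf Case 4.2}. Case 4.1 fails, and $\lnot C$ is not the main formula of $\tp(d_1)$. Put $\tp(d)=\tp(d_1)$ and $d[\iota]=\sR_C\,d_0\,d_1[\iota]$.

\noindent
{\bf Case 4.3}. Otherwise one of $\tp(d_0),\tp(d_1)$ is a $\bigvee^\iota$ and the other is a $\bigwedge$. Let $\iota_i=0$ if $\tp(d_i)$ is the former, and $\iota_i=\iota$ if it is the latter. Put
\[
\tp(d)=\Cut_{C_\iota},\qquad d[0]=\sR_C\,d_0[\iota_0]\,d_1,\qquad d[1]=\sR_C\,d_0\,d_1[\iota_1].
\]

\noindent
{\bf Case 5}. $d=\sE d_0$. If $\tp(d_0)=\Cut_C$, put $\tp(d)=\Rep$ and $d[0]=\sR_C(\sE\,d_0[0])(\sE\,d_0[1])$. Otherwise put $\tp(d)=\tp(d_0)$ and $d[\iota]=\sE\,d_0[\iota]$.

\medskip
These are $\Sigma_1$-operations in $\KP$.

\begin{lemma}\label{lem:step}
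Let $d$ be a closed $\cA$-figure with $d\vdash\Gamma$, where $\Gamma$ is a set of sentences. Let $\iota$ range over the indices of $\tp(d)$.
\begin{enumerate}
\item The main formula of $\tp(d)$, if any, is in $\Gamma$. Each $d[\iota]$ is a closed $\cA$-figure which derives $\Gamma$ together with its minor formula. If $\tp(d)=\Hyp_A$, then $A$ is an instance of a member of $\cA$.
\item $o(d[\iota])<o(d)$ and $\deg(d[\iota])\leq\deg(d)$. If $\tp(d)=\Cut_C$, then $\dg(C)<\deg(d)$.
\item The parameters of $\tp(d)$, including the superscript of a $\bigvee$, are in $\prm(d)$. Also $\prm(d[\iota])\subseteq\prm(d)\cup\{\iota\}$.
\item If $\dg(F)\leq q$ for all symbols $\Fnd_{F,t}$ in $d$, then the same holds for $d[\iota]$, and $\lh(d[\iota])+3\leq2^{q+2+\lh(d)}$.
\end{enumerate}
\end{lemma}
\bprf
By induction on $d$. Assertion 3, and the parts concerning closed $\cA$-figures and the formulas $F$, are read off from the definition. In Cases 1 and 2 the rest follows from substitution and Lemma \ref{lem:oa}.1.

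In Case 3 we have $G_F\in\Gamma$, so $d[b]\vdash\Gamma,D$. The term $o(d[b])$ is finite if $b\notin a$. If $b\in a$, it is $\Omega^{\rk(b)+1}\#N$ for a finite $N$. In both cases it is below $\Omega^{\rk(a)+1}$. Moreover $\lh(d[b])+3\leq2^{q+2}+4\leq2^{q+3}$.

In Case 4 we have $d_0\vdash\Gamma,C$ and $d_1\vdash\Gamma,\lnot C$. In Case 4.1 the main formula of $\tp(d_0)$, if any, is not $C$ and so lies in $\Gamma$. The assertion on successors follows by weakening $d_1$. Case 4.2 is symmetric. In Case 4.3 we have $d_0[\iota_0]\vdash\Gamma,C,C_\iota$ and $d_1[\iota_1]\vdash\Gamma,\lnot C,\lnot C_\iota$. Hence $d[0]\vdash\Gamma,C_\iota$ and $d[1]\vdash\Gamma,\lnot C_\iota$, and $\dg(C_\iota)<\dg(C)\leq\deg(d)$. In all three subcases a successor of $d$ arises by replacing one $d_i$ with a successor of $d_i$. So the ordinal decreases and the degree does not increase. The length bound follows from
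\[
2^{q+2+\lh(d_i)}+\lh(d_{1-i})+1\leq2^{q+2+\lh(d)} .
\]

In Case 5 suppose that $\tp(d_0)=\Cut_C$. Then $\sE\,d_0[0]\vdash\Gamma,C$ and $\sE\,d_0[1]\vdash\Gamma,\lnot C$, so $d[0]\vdash\Gamma$. The ordinal decreases by (\ref{eq:principal}). Since $\dg(C)\leq\deg(d_0)-1$, the degree does not increase. Finally
\[
\lh(d[0])+3=(\lh(d_0[0])+3)+(\lh(d_0[1])+3)\leq2\cdot2^{q+2+\lh(d_0)} .
\]
If $\tp(d_0)$ is not a cut, the assertions follow at once from those for $d_0$.
\eprf

In particular, a closed figure of degree $0$ never has type $\Cut_C$, and its successors have degree $0$.

\subsection{Reductions along a ladder}\label{subsec:ladder}

The theory $T(n,\Theta)$ is axiomatized by Foundation and the universal closures of the following formulas, whose set we call $\cA(n,\Theta)$.
\begin{description}
\item[(a1)] The equality axioms, Extensionality, Pair, Union, Infinity and $\Delta_0$-Separation. After the outer universal quantifiers are removed, each is written as $\exists v\,\delta(v)$ with $\delta\in\Delta_0$ and $v$ possibly dummy.
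\item[(a2)] $\exists v\,\theta(u,v)$, for $\forall u\exists v\,\theta$ in $\Theta$.
\item[(a3)] For $\pi\in\Pi_n$, the Collection formula
\[
\exists u(u\in a\land\forall v\lnot\pi(u,v))\ \lor\ \exists b\forall u(u\notin a\lor\exists v(v\in b\land\pi(u,v))).
\]
\end{description}
If $x$ is transitive and $\omega\in x$, every closed instance of {\bf (a1)} with parameters in $x$ has a witness in $\Def(x)$.

Fix an $(n,\Theta)$-ladder $(M,W,Q)$, and let $x,y\subseteq M$. By recursion on the degree, say that a sentence $A$ with parameters in $M$ \emph{holds at $(x,y)$} if one of the following is the case:
\begin{enumerate}
\item $A\in W$;
\item $A$ is conjunctive, and $A_\iota$ holds at $(x,y)$ for all $\iota\in I(A)\cap y$;
\item $A$ is disjunctive, and $A_\iota$ holds at $(x,y)$ for some $\iota\in I(A)\cap x$.
\end{enumerate}
True literals hold everywhere. By induction on the degree,
\begin{equation}\label{eq:persist}
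\mbox{if $A$ holds at $(x,y)$, $x\subseteq x'\subseteq M$ and $y'\subseteq y$, then $A$ holds at $(x',y')$.}
\end{equation}

\begin{lemma}\label{lem:laddersound}
Let $(x,\alpha,y)\in Q$. Let $d\vdash\Gamma$ be a closed $\cA(n,\Theta)$-figure with $\deg(d)=0$ and $o(d)<\alpha$, where $\Gamma$ is a set of sentences. Suppose that the parameters of $d$ and $\Gamma$ are in $x$. Then there is an $A\in\Gamma$ such that $\lnot A$ does not hold at $(x,y)$.
\end{lemma}
\bprf
We use induction on $\alpha$ along the set of terms occurring in $Q$, by Proposition \ref{prp:TI}.1. Suppose that $\lnot A$ holds at $(x,y)$ for every $A\in\Gamma$.

Put $\beta=o(d)$. By Lemma \ref{lem:oa}.2 we have $K(\beta)\subseteq\rk(x)+1$. So {\bf (l3)} gives triples $(x,\beta,z)$ and $(z',\beta,w)$ in $Q$, and
\[
x\subseteq z\subseteq z'\subseteq w\subseteq y,\qquad z\in z'.
\]
By (\ref{eq:persist}), the negations of the members of $\Gamma$ hold at both $(x,z)$ and $(z',w)$. We shall choose one of these two pairs, and an index $\iota$ of $\tp(d)$ in its first entry, so that the negation of the minor formula also holds at that pair. By Lemma \ref{lem:step}, $d[\iota]$ then contradicts the induction hypothesis for $\beta$. If $\tp(d)=\Rep$, either pair will do.

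\medskip\noindent
{\bf Case 1}. $\tp(d)=\bigvee^\iota_A$. Here $\iota\in x$, and $\lnot A$ is conjunctive and holds at $(x,y)$. So $\lnot A_\iota$ holds at $(x,y)$, by {\bf (l1)} if $\lnot A\in W$ and by definition otherwise. Take the pair $(x,z)$ and the index $0$.

\medskip\noindent
{\bf Case 2}. $\tp(d)=\bigwedge_A$. Here $\lnot A$ is disjunctive and holds at $(x,y)$. If $\lnot A\in W$, then {\bf (l2)}(a) for $(x,\beta,z)$ gives $\iota\in z$ with $\lnot A_\iota\in W$. Otherwise $\lnot A_\iota$ holds at $(x,y)$ for some $\iota\in x$. In both cases take the pair $(z',w)$ and the index $\iota$.

\medskip\noindent
{\bf Case 3}. $\tp(d)=\Hyp_A$. The parameters of $A$ are in $x$. We have to show that $A$ holds at one of the two pairs.

\noindent
{\bf Case 3.1}. $A\equiv\exists v\,\delta(v)$ comes from {\bf (a1)}. Then $\delta(b)$ is true for some $b\in\Def(x)\subseteq z$. By {\bf (l1)}, $\lnot\delta(b)\notin W$ and hence $\delta(b)\in W$. So $A$ holds at $(z',w)$.

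\noindent
{\bf Case 3.2}. $A$ comes from {\bf (a2)}. Then $A$ holds at $(z',w)$, by {\bf (l2)}(b) for $(x,\beta,z)$.

\noindent
{\bf Case 3.3}. $A$ comes from {\bf (a3)}. Suppose first that for every $u\in a$ there is a $v\in z$ with $\pi(u,v)\in W$. Then the second disjunct of $A$ holds at $(z',w)$, with the witness $b=z\in z'$. Otherwise {\bf (l1)} gives $u\in a\subseteq x$ such that $\lnot\pi(u,v)\in W$ for all $v\in z$. Then the first disjunct of $A$ holds at $(x,z)$.
\eprf

\begin{cor}\label{cor:laddersound}
Let $1\leq m\leq n+1$. Let $p$ be a proof in $T(n,\Theta)$ of a sentence $\sigma\equiv\exists v\,\sigma_0(v)$ with $\sigma_0\in\Pi_{m-1}$, and let the parameters of $p$ be in $\omega\cup\{c\}$. If there is an $(m-1)$-correct $(n,\Theta)$-ladder of height $\Omega_{r(p)}$, then $\sigma$ is true.
\end{cor}
\bprf
Let $(x,\Omega_{r(p)},y)\in Q$, and suppose that $\sigma$ is false. For every $b\in y$, correctness gives $\sigma_0(b)\notin W$, so $\lnot\sigma_0(b)\in W$. Hence $\lnot\sigma$ holds at $(x,y)$. This contradicts Lemma \ref{lem:laddersound} for the figure of Lemma \ref{lem:embed}.
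\eprf

\subsection{Reductions along a run}\label{subsec:run}

\begin{lemma}\label{lem:runsound}
Let $p$ be a proof in $T$ of $\sigma(u)\equiv\exists v\,\sigma_0(u,v)$ with $\sigma_0\in\Pi_{m-1}$. There is a number $k(p)$, primitive recursive in $p$, with the following property. If $k\geq k(p)$, $j<\omega$, and there is a large $(T,m,k,j)$-run, then $\sigma(j)$ is true.
\end{lemma}
\bprf
Substitute the parameter $j$ for $u$ in $p$. Lemma \ref{lem:embed} gives a figure $d_0\vdash\sigma(j)$ of degree $0$ with $\prm(d_0)\subseteq\{0,1,c,j\}$. Let $q$ bound the degrees of its formulas. Take $k(p)$ above $8$, $r(p)$, $2\lh(d_0)$, $2^{q+2}$, the G\"odel number of $\sigma_0$, and the indices of the axioms used in $p$. These numbers do not depend on $j$.

Let $(X_i,S_i)_{i\leq l}$ be a $(T,m,k,j)$-run, and suppose that $\sigma(j)$ is false. Starting from $d_0$ and $\Gamma_0=\{\sigma(j)\}$, we find figures $d_i\vdash\Gamma_i$ for $i\leq l$ such that
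\[
\prm(d_i)\subseteq X_i,\qquad\lnot A\in S_i\ \mbox{ for every }A\in\Gamma_i\setminus\{\sigma(j)\}.
\]
The figure $d_{i+1}$ is a successor of $d_i$, and $\Gamma_{i+1}$ is $\Gamma_i$ together with the corresponding minor formula. We use Lemma \ref{lem:step} throughout.

\medskip\noindent
{\bf Case 1}. $\tp(d_i)$ is $\Rep$ or $\Hyp_A$. Take $d_i[0]$. In the second case the minor formula is $\lnot A$, and $A\in S_0$ by {\bf (r1)}.

\medskip\noindent
{\bf Case 2}. $\tp(d_i)=\bigvee^\iota_A$. Then $\iota\in X_i$, and we take $d_i[0]$. If $\lnot A\in S_i$, then $\lnot A_\iota\in S_{i+1}$ by {\bf (r2)}. Otherwise $A\equiv\sigma(j)$. Since $\sigma_0(j,\iota)$ is false, {\bf (r3)} gives $\lnot\sigma_0(j,\iota)\in S_i$.

\medskip\noindent
{\bf Case 3}. $\tp(d_i)=\bigwedge_A$. As $\sigma(j)$ is disjunctive, $\lnot A\in S_i$. By {\bf (r2)} there is a $\iota\in I(A)\cap X_{i+1}$ with $\lnot A_\iota\in S_{i+1}$. Take $d_i[\iota]$.

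\medskip
We now have $\Omega_k>o(d_0)>\cdots>o(d_l)$. Put $N_i=2_i(k)$. Then $2\lh(d_0)\leq N_0$. If $2\lh(d_i)\leq N_i$, then Lemma \ref{lem:step}.4 and $N_i\geq\max\{8,2^{q+2}\}$ give
\[
2\lh(d_{i+1})\leq2N_i\,2^{N_i/2}\leq2^{N_i}=N_{i+1}.
\]
By Lemma \ref{lem:oa}.3, $o(d_i)\in\Tm(X_i,N_i)$ for all $i\leq l$. So these terms form a descent, and the run is not large.
\eprf

\subsection{Proofs of the theorems}

Let $\lambda(k)$ be any of the formulas in Theorems \ref{th:high}, \ref{th:ladder} and \ref{th:run}, and let $T$ and $m$ be the corresponding theory and level.

In $\KP$, $\lambda(k)$ has the form $\forall j<\omega\,\lambda'(k,j)$ with $\lambda'\in\Sigma_m$. In the first parts of Theorems \ref{th:high} and \ref{th:ladder}, $j$ is dummy. In their second parts $j$ codes $\theta$, and $\lambda'$ says that $\theta$ is false or a $\Sigma_1$-formula holds. By Lemmas \ref{lem:ladderex}, \ref{lem:highex} and \ref{lem:runex}, $T$ proves $\lambda(k)$ for each $k$, and this fact is provable in $\KP$. Hence $\RFN_{\Sigma_m}(T)$ implies $\forall k\,\lambda(k)$. The `if' direction of Definition \ref{df:calib}.2 also follows.

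For the converses we check that, for some primitive recursive function $k(p)$, $\KP$ proves the following.
\begin{quote}
$(*)$\quad If $p$ is a proof in $T$ of a $\Sigma_m$-formula $\sigma(u)$ and $\lambda(k(p))$ holds, then $\sigma(j)$ is true for every $j<\omega$.
\end{quote}
Dummy quantifiers may be added to $\sigma$ as needed. For Theorem \ref{th:run}, $(*)$ is Lemma \ref{lem:runsound}. For Theorem \ref{th:ladder}.1 it is Corollary \ref{cor:laddersound}, since $r(p)$ does not depend on the parameter $j$.

For Theorem \ref{th:ladder}.2, suppose that $\sigma(j)$ is false. Then $\theta:\equiv\lnot\sigma(j)$ is a true $\Pi_{n+2}$-sentence. From $p$ we obtain a proof $p'$ of $\exists v(v\in0)$ in $T(n,\Theta\cup\{\theta\})$. Since $j$ enters $p'$ only as a parameter, $k(p):=r(p')$ does not depend on $j$. The formula $\lambda(k(p))$ supplies an $(n,\Theta\cup\{\theta\})$-ladder of height $\Omega_{k(p)}$. This contradicts Corollary \ref{cor:laddersound} with $m=1$.

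By Lemma \ref{lem:highladder}, each formula in Theorem \ref{th:high} implies the corresponding formula in Theorem \ref{th:ladder}. So $(*)$ holds for Theorem \ref{th:high} too.

Applied to proofs of sentences, $(*)$ shows that $\forall k\,\lambda(k)$ implies $\RFN_{\Sigma_m}(T)$. Finally, suppose that $T\vdash\forall j<\omega\,\sigma(j)$ with $\sigma\in\Sigma_m$. Apply $(*)$ to a fixed proof of a $\Sigma_m$-form of $u\notin\omega\lor\sigma(u)$. This gives the `only if' direction of Definition \ref{df:calib}.2. Theorems \ref{th:high}, \ref{th:ladder} and \ref{th:run} are proved.
\eprf

A \emph{pure $(m,k,j)$-run} is defined as in Definition \ref{df:run}, but without the requirement $\varphi_0,\ldots,\varphi_k\in S_0$. This notion does not depend on $T$.

\begin{cor}\label{cor:pure}
Suppose that every $\varphi_i$ is a $\Pi_{m-1}$-sentence, provably in $\KP$, where $m\geq2$. Over $\KP$, $\RFN_{\Sigma_m}(T)$ is equivalent to the conjunction of `all $\varphi_i$ are true' and `for all $k,j$ there is a large pure $(m,k,j)$-run'.
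\end{cor}
\bprf
Soundness implies both statements, the second by Theorem \ref{th:run}. Conversely, given $p$, take $k\geq k(p)$ above the G\"odel numbers of the axioms used in $p$. A large pure run has $l\geq1$, as otherwise $\alpha_0=1$ is a descent. Let $\varphi$ be one of these axioms. We claim that $\varphi\in S_0$.

Otherwise $\lnot\varphi\in S_0$ by {\bf (r3)}. If $\lnot\varphi$ is $\Pi_{m-1}$, it is true by {\bf (r3)}. If not, it is existential, and {\bf (r2)} puts one of its components into $S_1$. This component is $\Pi_{m-1}$ and hence true. Either way $\varphi$ is false, a contradiction.

The proof of Lemma \ref{lem:runsound} uses {\bf (r1)} for no other axioms, so it applies to the pure run.
\eprf

\begin{remark}{\rm
Suppose that $n\geq1$ and that $\Theta$ contains Power Set in place of $V=L$. Then Theorem \ref{th:high} holds for $m\geq2$ with $V_\gamma$ in place of $L_\gamma$, the existence of $V_\gamma$ being part of the principle. Indeed $y=V_\gamma$ is $\Pi_1$, the theory proves that every $V_\gamma$ exists, and the proofs of Lemmas \ref{lem:highex} and \ref{lem:highladder} are unchanged.}
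\end{remark}

\section{Optimality}\label{sect:optimal}

In this section $\gamma$ ranges over limit ordinals above $\omega$ with $c\in L_\gamma$. We use the following form of Collection for $\pi\in\Pi_n$:
\begin{equation}\label{eq:rel}
\forall u\in a\exists v\,\pi\to\exists f[f\mbox{ is a relation with domain }a\land\forall(u,v)\in f\,\pi].
\end{equation}
It follows from $\Pi_n$-Collection and $\Pi_n$-Separation, and it implies the usual form. Its conclusion is $\Sigma_{n+1}$, and its universal closure is $\Pi_{n+3}$. In particular Corollary \ref{cor:pure} applies to $T(n,\Theta)$ for $m\geq n+4$.

\begin{proposition}\label{prp:optimal}
Suppose that $V=L$ belongs to $\Theta$ and that $T=T(n,\Theta)$ has a transitive model. Let $i<\omega$, and let $P$ be a $\Sigma_1$-formula.
\begin{enumerate}
\item If $m\geq n+2$, then $\RFN_{\Sigma_m}(T)$ is not equivalent over $T$ to
\[
\forall k<\omega\,\exists\gamma[L_\gamma\prec_iV\land P(k,\gamma)].
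\]
\item If $m\geq n+3$, then $\RFN_{\Sigma_m}(T)$ is not equivalent over $T$ to the statement that, for every $k<\omega$ and every true $\Pi_i$-sentence $\theta$ with parameters in $\omega$, there is a $\gamma$ with $L_\gamma\models\theta$ and $P(k,\theta,\gamma)$.
\end{enumerate}
\end{proposition}
\bprf
Let $\rho$ be least such that $L_\rho\models T$ for some interpretation of $c$, and fix such an interpretation. Being an $\omega$-model of $T$, $L_\rho$ satisfies $\RFN_{\Sigma_m}(T)$. Let $\Lambda$ be the sentence in question, and suppose that the equivalence holds. Then $L_\rho\models T+\Lambda$.

First let $i\leq n$ in part 1, or $i\leq n+2$ in part 2. Then $\Lambda$ is $\Pi_{n+2}$ or $\Pi_{n+3}$ respectively, so it is $\Pi_m$. We argue as in \cite{KL}. Soundness for $\lnot\Lambda$ shows that $T+\Lambda$ proves its own consistency. This contradicts G\"odel's second incompleteness theorem.

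Next let $i\geq n+1$ in part 1. Then $L_\gamma\prec_{n+1}L_\rho$ for some $\gamma<\rho$. The sentences of $\Theta$ pass down to $L_\gamma$. If the hypothesis of (\ref{eq:rel}) holds in $L_\gamma$, then it holds in $L_\rho$. So its $\Sigma_{n+1}$ conclusion holds in $L_\rho$, and hence in $L_\gamma$. Thus $L_\gamma\models T$, contrary to the choice of $\rho$.

Finally let $i\geq n+3$ in part 2. Let $\theta$ be a $\Pi_{n+3}$-form of the conjunction of $\Theta$, the $\Pi_3$-sentence expressing admissibility, and (\ref{eq:rel}) for a universal $\Pi_n$-formula. It holds in $L_\rho$, so by $\Lambda$ it holds in some $L_\gamma$ with $\gamma<\rho$. Again $L_\gamma\models T$, a contradiction.
\eprf

\end{document}
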